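\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Dh}{\mathcal{D}^{\mathrm{hor}}}
\newcommand{\Dv}{\mathcal{D}^{\mathrm{vert}}}
\newcommand{\supp}{\operatorname{supp}}

\title[Dual complexes on Mori fibre spaces]{Dual complexes on Mori fibre spaces:\\ a short proof of Mauri's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
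We give a short proof of Mauri's classification of the dual complexes of dlt log Calabi--Yau pairs on a Mori fibre space $Y\to Z$ with $\rho(Y)\le 2$ or $\dim Z\le 2$. The proof counts connected components of intersections of boundary divisors, and needs no log structure on $Z$. It also supplies one case, $\Sp^0$ over a surface, that is missing from the original list.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The dual complex of a dlt pair has a vertex for each boundary divisor of coefficient one, and a simplex for each connected component of an intersection of such divisors. It provides topological invariants of singularities \cite{dFKX} and of degenerations of Calabi--Yau varieties \cite{KX}. For log canonical singularities and for minimal degenerations, its local structure is governed by log Calabi--Yau (logCY) pairs, those with $K_Y+\Delta\sim_\Q 0$.

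Koll\'ar and Xu asked whether the dual complex of a logCY pair is always the quotient of a sphere by a finite orthogonal group \cite[Question 4]{KX}. They proved this up to dimension four, and for snc pairs of dimension five. In arbitrary dimension, Mauri \cite{Mau} determined the dual complexes of dlt logCY pairs on Mori fibre spaces with small Picard number or small base. Mauri and Moraga \cite{MM} later studied boundaries with big components, and gave a criterion for a dual complex which is a manifold to be a sphere or a ball. We know of no second proof of the classification in \cite{Mau}, and the purpose of this paper is to give a simpler one.

We regard the empty complex as the ball $\B^{-1}$.

\begin{thm}[cf.\ {\cite[Theorem 1.1]{Mau}}]\label{main}
Let $(Y,\Delta)$ be a dlt logCY pair, with $Y$ projective and $\Q$-factorial of dimension $n+1$. Let $\pi\colon Y\to Z$ be a Mori fibre space of relative dimension $r$. Up to PL-homeomorphism, the dual complex $\D(\Delta)$ is as follows.
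\begin{enumerate}
\item If $\rho(Y)=1$, it is a ball $\B^m$ with $m\le n$, or $\Sp^n$.
\item If $\rho(Y)=2$, it is a ball $\B^m$ with $m\le n$, or one of $\Sp^{r-1}$, $\Sp^{n-r}$, $\Sp^n$.
\item If $\dim Z=2$, it is a ball $\B^m$ with $m\le n$, or one of
\[\Sp^1,\quad \Sp^{n-2},\quad \Sp^{n-1},\quad \Sp^n,\quad \PP^2(\R)*\Sp^{n-3},\]
unless $\Delta^{=1}$ consists of two disjoint prime divisors that do not dominate $Z$, in which case it is $\Sp^0$.
\end{enumerate}
Every listed type is realized.
\end{thm}

The exception in (3) is absent from the statement in \cite{Mau}. It has to be included when $n\ge3$, by Example \ref{ex:products}.

\begin{proof}[Proof of Theorem \ref{main}]
The three parts are Theorems \ref{thm:rho1}, \ref{thm:rho2} and \ref{thm:surface}. The types are realized in Examples \ref{ex:products} and \ref{ex:RP2}.
\end{proof}

Here is the idea. Let $H_1,\dots,H_h$ be the components of $\Delta^{=1}$ that dominate $Z$. The intersection of any proper subfamily of them meets every fibre of $\pi$ in a non-empty connected set. If $h\ge1$, a change of barycentric coordinates turns this fact into a PL-homeomorphism
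\begin{equation}\label{eq:intro}
\D(\Delta)\simeq \Sp^{h-2}*\D(X),\qquad X=H_2\cap\dots\cap H_h,
\end{equation}
where $\D(X)$ is the dual complex of the logCY pair induced on $X$. Moreover, either $\D(\Delta)$ is the join of its horizontal and vertical parts, or $\dim X\le\dim Z+1$. Table \ref{table} shows the resulting cases. When $\rho(Y)\le2$, it remains to count boundary components. When $\dim Z=2$, it remains to recognize a graph or a surface of positive Euler characteristic.

\begin{table}[ht]
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clll}
case & $\D(\Delta)$ & $\rho(Y)=2$ & $\dim Z=2$\\ \hline
(A) & $\Dh*\Dv$ & $\Sp^{r-1},\Sp^{n-r},\Sp^n$ & $\Sp^0,\Sp^1,\Sp^{n-2},\Sp^{n-1},\Sp^n$\\
(B) & $\Sp^{r-2}*\D(X)$ & $\Sp^n$ & $\Sp^{n-1},\Sp^n,\PP^2(\R)*\Sp^{n-3}$\\
(C) & $\Sp^{r-1}*\D(X)$ & $\Sp^{r-1},\Sp^n$ & $\Sp^{n-2},\Sp^{n-1},\Sp^n$
\end{tabular}
\medskip
\caption{The possible types other than balls, in the three cases of Corollary \ref{cor:cases}.}\label{table}
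\end{table}

Beyond the basic properties of dlt pairs and extremal contractions, we use three connectedness theorems, stated in \S\ref{ss:conn}. The first is a form of Bertini's theorem, and the other two are also used in \cite{Mau}. We do not need the remaining tools of that paper: the canonical bundle formula, qdlt pairs on the base, rational connectedness, the homology of dual complexes, and the analysis of double covers and their ramification.

Several ideas come from earlier work. The separation of horizontal and vertical divisors, and in essence the three cases, are Mauri's. For $h=r+1$, formula \eqref{eq:intro} is essentially contained in his proof of \cite[Theorem 6.3]{Mau}, by means of a blow-up. An analogous join formula for log Fano contractions is \cite[Proposition 24]{KX}; see also \cite[Lemma 3.1]{Nak}. The main saving here is that \eqref{eq:intro} holds for every $h\ge1$. In particular it applies in case (B), where a stratum maps two-to-one onto $Z$, and which takes up the longest arguments of \cite{Mau}.

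\section{Notation: pairs and contractions}

\subsection{}\label{ss:strata}
Varieties are irreducible and projective over an algebraically closed field of characteristic zero. We follow \cite{KM,Kol} for singularities of pairs. Boundaries have rational coefficients, and $\Delta^{=1}$ is the sum of the prime divisors with coefficient one in $\Delta$. A \emph{component} of an intersection always means a connected component.

The \textbf{strata} of a dlt pair $(X,\Delta)$ are $X$ itself and the components of the intersections of prime divisors of $\Delta^{=1}$. A component $S$ of the intersection of $k$ such divisors is irreducible and normal of codimension $k$. It lies in no further prime divisor of $\Delta^{=1}$, and the pair is snc at its generic point. If $(X,\Delta)$ is logCY, adjunction gives a dlt logCY pair $(S,\Delta_S)$, and $\Delta_S^{=1}$ is the sum of the traces on $S$ of the prime divisors of $\Delta^{=1}$ not containing $S$. See \cite[4.16--4.19]{Kol} and \cite[Definition 8]{dFKX}.

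\subsection{}\label{ss:mfs}
A \textbf{Mori fibre space} is a morphism $\pi\colon Y\to Z$ of normal varieties such that $\pi_*\mathcal O_Y=\mathcal O_Z$, $\dim Z<\dim Y$, $\rho(Y/Z)=1$, and $-K_Y$ is $\pi$-ample. Suppose that $Y$ is $\Q$-factorial and klt, as it is in Theorem \ref{main}. Then $Z$ is $\Q$-factorial, $\rho(Z)=\rho(Y)-1$, and a divisor of degree zero on the contracted curves is $\Q$-linearly equivalent to a pull-back \cite[3.7, 3.17, 3.18]{KM}.

A prime divisor on $Y$ is \textbf{horizontal} if it dominates $Z$, and \textbf{vertical} otherwise. Intersecting with curves in a general fibre shows that a horizontal divisor is $\pi$-ample, and that a vertical divisor is the pull-back of an effective $\Q$-divisor on $Z$. In particular, a vertical divisor is a union of fibres.

\subsection{}\label{ss:conn}
We use the following connectedness theorems.
\begin{enumerate}[label=(C\arabic*)]
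\item\label{C1} Let $g\colon X\to\PP^N$ be a morphism from a variety, and let $\Lambda\subseteq\PP^N$ be a linear subspace of codimension less than $\dim g(X)$. Then $g^{-1}(\Lambda)$ is connected \cite[Theorem 2.1]{FL}. In particular, fewer than $\dim X$ linearly equivalent effective ample divisors on $X$ have connected intersection.
\item\label{C2} If $(X,\Delta)$ is a dlt logCY pair and $\Delta^{=1}$ is disconnected, then $\Delta^{=1}$ consists of exactly two prime divisors \cite[Proposition 4.37]{Kol}, \cite[\S16]{KX}.
\item\label{C3} (Koll\'ar--Shokurov) Let $f\colon X\to Z$ be a birational morphism of normal varieties. If $(X,\Gamma)$ is dlt and $-(K_X+\Gamma)$ is $f$-nef, then distinct connected components of $\Gamma^{=1}$ have disjoint images in $Z$ \cite[Theorem 17.4]{FA}.
\end{enumerate}

\section{Notation: dual complexes}

\subsection{}
We write $\sigma^k$ for the standard $k$-simplex, $*$ for the join, and $\simeq$ for PL-homeomorphism. The spaces $\sigma^{-1}$, $\B^{-1}$ and $\Sp^{-1}$ are empty, and joining with them changes nothing. For $a,b\ge0$ we have
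\[\Sp^a*\Sp^b\simeq\Sp^{a+b+1},\qquad \B^a*\Sp^b\simeq\B^a*\B^b\simeq\B^{a+b+1}.\]
The \textbf{double} of $\sigma^k$ consists of two copies of $\sigma^k$ with their boundaries identified. It is a $k$-sphere.

\subsection{}\label{ss:points}
Let $(X,\Delta)$ be a dlt pair. Write $\Delta^{=1}=D_1+\dots+D_N$, where each $D_i$ is a sum of pairwise disjoint prime divisors. We allow such sums because the trace of a prime divisor on a stratum may be disconnected. Put $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$.

The \textbf{dual complex} $\D(\Delta)$ is the set of pairs
\[(w;S),\qquad w\in\sigma^{N-1}\subset\R^N_{\ge0},\quad S\text{ a component of }D_{\supp w}.\]
The closed cell of a stratum $S_0\ne X$ is $\{(w;S): S\supseteq S_0\}$. It is a simplex of dimension $\operatorname{codim}S_0-1$, with barycentric coordinates $w$. This is the usual dual complex, whatever the grouping of the prime divisors. Its dimension is less than $\dim X$, which accounts for the bound $m\le n$ in Theorem \ref{main}.

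For a stratum $S$ of a dlt logCY pair we abbreviate $\D(\Delta_S)$ to $\D(S)$. If $D_i$ is prime, the open set $\{w_i>0\}$ is an open cone over $\D(D_i)$. Thus $\D(D_i)$ is the \textbf{link} of the vertex $D_i$.

\section{The dual complex in Picard number 1}

\begin{thm}\label{thm:rho1}
Let $(Y,\Delta)$ be a $\Q$-factorial dlt logCY pair of dimension $n+1$ with $\rho(Y)=1$. Then $\D(\Delta)$ is a ball or $\Sp^n$.
\end{thm}

We state the two steps of the proof so that they also serve in Picard number two.

\begin{lem}\label{lem:ample}
Let $(Y,\Delta)$ be a dlt pair and $f\colon Y\to Z$ a surjective morphism. Let $V_1,\dots,V_k$ be prime divisors of $\Delta^{=1}$ which are pull-backs of effective ample $\Q$-divisors on $Z$, and let $S$ be a stratum. Then $S\cap V_1\cap\dots\cap V_k$ is non-empty if $k\le\dim f(S)$, and connected if $k<\dim f(S)$.
\end{lem}

\begin{proof}
The case $k=0$ is trivial. If $\dim f(S)\ge1$, then $f(S\cap V_1)=f(S)\cap f(V_1)$ is non-empty of dimension at least $\dim f(S)-1$. If $\dim f(S)\ge2$, then $S\cap V_1$ is connected by \ref{C1}. It is then a stratum, and we conclude by induction on $k$.
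\end{proof}

\begin{lem}\label{lem:count}
Let $(X,\Delta)$ be a dlt logCY pair, with $\Delta^{=1}=D_1+\dots+D_N$ as in \S\ref{ss:points}, and let $e\ge1$. Suppose that $D_I$ is non-empty exactly when $|I|\le e$, and is connected when $|I|<e$. Then $\D(\Delta)$ is a ball or $\Sp^{e-1}$. If some $D_I$ has more than one component, then $|I|=N=e$ and $D_I$ has exactly two.
\end{lem}

\begin{proof}
If $N<e$, then $\D(\Delta)=\sigma^{N-1}$. Otherwise take any $I$ with $|I|=e-1$. On the stratum $D_I$, the $N-e+1$ divisors $D_I\cap D_j$, $j\notin I$, are non-empty and pairwise disjoint. By \ref{C2} they have at most two components in total. So there are two possibilities.
\begin{itemize}
\item $N=e$, and $D_1\cap\dots\cap D_e$ has one or two components. Then $\D(\Delta)$ is $\sigma^{e-1}$ or its double.
\item $N=e+1$, and all $e$-fold intersections are connected. Then $\D(\Delta)=\partial\sigma^e$.\qedhere
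\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rho1}]
Every prime divisor on $Y$ is ample. By Lemma \ref{lem:ample} with $f=\mathrm{id}$ and $S=Y$, we can apply Lemma \ref{lem:count} with $e=n+1$.
\end{proof}

\section{General structure of the dual complex on a Mori fibre space}\label{sec:general}

From now on $(Y,\Delta)$ and $\pi$ are as in Theorem \ref{main}, and $d=\dim Z=n+1-r$ is positive. In this section $\rho(Y)$ and $d$ are otherwise arbitrary. Write
\[\Delta^{=1}=H_1+\dots+H_h+V_1+\dots+V_v,\]
with the $H_i$ horizontal and the $V_j$ vertical prime divisors. Their intersections are denoted $H_I$ and $V_J$, and the subcomplexes they span are denoted $\Dh$ and $\Dv$.

Each component of $V_J$ is a union of fibres, since the fibres are connected. A strictly decreasing chain of such strata therefore maps to a strictly decreasing chain of subvarieties of $Z$. Hence
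\begin{equation}\label{eq:vert}
V_J=\emptyset\quad\text{for }|J|>d,\qquad\text{that is,}\qquad\dim\Dv\le d-1.
\end{equation}

\subsection{Horizontal strata}

\begin{lem}\label{lem:rel}
Let $f\colon S\to B$ be a surjective morphism of varieties, and put $s=\dim S-\dim B$. Let $E$ be an effective $f$-ample $\Q$-Cartier divisor on $S$, and let $T$ be a connected component of its support.
\begin{enumerate}
\item If $s=0$, then $\dim f(T)=\dim B-1$.
\item If $s\ge1$, then $f(T)=B$.
\item If $s\ge2$, then $E$ is connected.
\end{enumerate}
\end{lem}

\begin{proof}
Put $e=\dim f(T)$. All three parts follow from the claim that, if $e\le\dim S-2$, then $E$ is connected and $f(T)=B$.

We may assume that $E$ is Cartier. Choose a very ample divisor $A$ on $B$ such that $E+f^*A$ is ample. Choose $A_0,\dots,A_e\in|A|$ whose intersection $P$ misses $f(T)$. The $e+1<\dim S$ ample divisors $E+f^*A_i$ intersect in the set $E\cup f^{-1}(P)$, which is connected by \ref{C1}. But $T$ is open and closed in this set. So $T$ is the whole support of $E$, and $P=\emptyset$. The latter forces $\dim B\le e$.
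\end{proof}

\begin{defn}
A stratum is \textbf{fibred} if it meets every fibre of $\pi$ in a non-empty connected set.
\end{defn}

A stratum that dominates $Z$ with connected general fibre is fibred, by Stein factorization and the normality of $Z$. The general fibre of a fibred stratum is normal and connected, hence irreducible. Finally, under a proper surjection with connected fibres, preimages of closed connected sets are connected. Therefore:
\begin{equation}\label{eq:fibred}
\parbox{0.8\textwidth}{\emph{a fibred stratum meets each component of each $V_J$ in a non-empty connected set.}}
\end{equation}

\begin{prop}\label{prop:hor}
We have $h\le r+1$, and $H_I$ is a fibred stratum for every proper subset $I\subsetneq\{1,\dots,h\}$. If $h<r$, then $H_1\cap\dots\cap H_h$ is a fibred stratum too. If $h=r$, it is either a single stratum dominating $Z$ or a disjoint union of two fibred strata.
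\end{prop}

\begin{proof}
We first show by induction that $H_I$ is a fibred stratum whenever $|I|\le r-1$. This holds for $H_\emptyset=Y$. Suppose that it holds for $I$, with $|I|\le r-2$, and let $i\notin I$. The general fibre of $H_I\to Z$ is irreducible of dimension at least two, and $H_i$ is ample on it. By \ref{C1}, the general fibre of $H_I\cap H_i\to Z$ is non-empty and connected. By Lemma \ref{lem:rel}(3), $H_I\cap H_i$ is a single stratum. It is therefore fibred.

Now suppose that $h\ge r$, and take any $I$ with $|I|=r-1$. The general fibre $C$ of $H_I\to Z$ is a smooth curve, and $\Delta_{H_I}\cdot C=-\deg K_C\le2$. Each of the $h-r+1$ sets $H_I\cap H_i$, $i\notin I$, is non-empty. Their components are distinct prime divisors of $\Delta_{H_I}^{=1}$, and all dominate $Z$ by Lemma \ref{lem:rel}(2). Their degrees over $Z$ add up to at most $2$. So there are at most two such components, and if there are two, both have degree one and are fibred. This gives the remaining assertions.
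\end{proof}

\begin{cor}\label{cor:cases}
One of the following holds.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $\D(\Delta)=\Dh*\Dv$. Moreover, $\Dh$ is $\sigma^{h-1}$ or the double of $\sigma^{r-1}$, and $\Dv=\D(W)$ for a component $W$ of $H_1\cap\dots\cap H_h$, which dominates $Z$.
\item $h=r$, and $W=H_1\cap\dots\cap H_r$ is a stratum dominating $Z$. The map
\[p\colon\D(W)\to\Dv,\]
which sends the cell of a component of $W\cap V_J$ to the cell of the component of $V_J$ containing it, is surjective but not injective.
\item $h=r+1$.
\end{enumerate}
\end{cor}

\begin{proof}
Assume $h\le r$. If every component of every $H_I$ meets every component of every $V_J$ in a non-empty connected set, then $\D(\Delta)=\Dh*\Dv$ and $\Dv=\D(W)$. The rest of (A) follows from Proposition \ref{prop:hor}. Otherwise, by \eqref{eq:fibred} and the same proposition, $h=r$ and the condition fails for the single stratum $W=H_1\cap\dots\cap H_r$. Since $W$ meets every fibre, $p$ is surjective. So the failure means that $p$ is not injective.
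\end{proof}

Case (A) is a variant of the pairs of combinatorial product type of \cite[\S5]{Mau}.

\subsection{The dual complex as a suspension}

\begin{thm}\label{thm:join}
Suppose that $h\ge1$, and let $X=H_2\cap\dots\cap H_h$, with $X=Y$ if $h=1$. Then $X$ is a fibred stratum, and
\[\D(\Delta)\simeq\Sp^{h-2}*\D(X).\]
\end{thm}

\begin{proof}
The first assertion is part of Proposition \ref{prop:hor}. Put $E=X\cap H_1$, so that $\Delta_X^{=1}=E+\sum_j(X\cap V_j)$. We subdivide the horizontal coordinates of $\D(\Delta)$ at their barycentre.

By \S\ref{ss:points}, a point of $\partial\sigma^{h-1}*\D(X)$ is a tuple $(a,t,b;S)$ of the following kind. The coordinates $(a,t,b)\in\R_{\ge0}^h\times\R_{\ge0}\times\R_{\ge0}^v$ add up to $1$, and $\min_ia_i=0$. With $J=\supp b$, the stratum $S$ is a component of $E\cap V_J$ if $t>0$, and of $X\cap V_J$ if $t=0$. Let $\widehat S$ be the component of $V_J$ containing $S$, and define
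\[
\Phi(a,t,b;S)=\Bigl(a+\tfrac th(1,\dots,1),\,b;\,S'\Bigr)\in\D(\Delta),\qquad
S'=\begin{cases}S&\text{if }t>0,\\ H_{\supp a}\cap\widehat S&\text{if }t=0.\end{cases}
\]

\emph{The map $\Phi$ is well defined and bijective.} Every vector of $\R^h_{\ge0}$ is uniquely of the form $a+\frac th(1,\dots,1)$ with $\min_ia_i=0$ and $t\ge0$. So it suffices to fix $(a,t,b)$ and compare the choices of stratum on the two sides. If $t>0$, both sides choose a component of $E\cap V_J$. If $t=0$, then $\supp a$ is a proper subset of $\{1,\dots,h\}$, so $H_{\supp a}$ and $X$ are both fibred. By \eqref{eq:fibred}, the assignments $S\mapsto\widehat S\mapsto S'$ are bijections between the components of $X\cap V_J$, of $V_J$, and of $H_{\supp a}\cap V_J$.

\emph{The map $\Phi$ is piecewise linear.} A closed cell of the join is given by the conditions $\supp a\subseteq I$ and $S\supseteq S_0$, for a proper subset $I\subsetneq\{1,\dots,h\}$ and a stratum $S_0\subseteq X$. If $S_0\subseteq E$, then $S'\supseteq S_0$ throughout this cell. Otherwise $t=0$ and $S'\supseteq H_I\cap\widehat{S_0}$ throughout. In both cases $\Phi$ maps the cell into one closed cell of $\D(\Delta)$, linearly in the barycentric coordinates.

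A piecewise linear bijection of compact polyhedra is a PL-homeomorphism.
\end{proof}

\section{The dual complex on a Mori fibre space of Picard number 2}

\begin{thm}\label{thm:rho2}
If $\rho(Y)=2$, then $\D(\Delta)$ is a ball, $\Sp^{r-1}$, $\Sp^{n-r}$ or $\Sp^n$.
\end{thm}

\begin{proof}
By \S\ref{ss:mfs}, every non-zero effective divisor on $Z$ is ample, so Lemma \ref{lem:ample} applies to the $V_j$. We go through the cases of Corollary \ref{cor:cases}. In (A) and (B) we have $\dim\pi(W)=d$. By Lemma \ref{lem:ample} and \eqref{eq:vert}, the divisors $W\cap V_j$ on $W$ then satisfy the hypotheses of Lemma \ref{lem:count} with $e=d$.

\smallskip
\emph{Case} (A). The complex $\Dv=\D(W)$ is a ball or $\Sp^{d-1}=\Sp^{n-r}$, and $\Dh$ is a ball or $\Sp^{r-1}$. Either ball may be empty. The join is on the list.

\smallskip
\emph{Case} (B). As $p$ is not injective, some $W\cap V_J$ has more than one component. By Lemma \ref{lem:count}, $v=d$, the set $W\cap V_1\cap\dots\cap V_d$ has two components, and every other $W\cap V_J$ has one. As $p$ is surjective and not injective, every $V_J$ has exactly one component. By \eqref{eq:fibred}, so does $H_I\cap V_J$ for every proper subset $I\subsetneq\{1,\dots,r\}$.

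Thus $\Delta^{=1}$ consists of $r+d=n+1$ prime divisors. Their intersection has two components, and that of any proper subfamily has one. So $\D(\Delta)$ is the double of $\sigma^n$.

\smallskip
\emph{Case} (C). By Theorem \ref{thm:join}, $\D(\Delta)\simeq\Sp^{r-1}*\D(X)$, where $X$ is fibred of dimension $d$, hence birational to $Z$. Put $E=X\cap H_1$. We claim that the divisors $X\cap V_j$, together with $E$ if it is non-empty, satisfy the hypotheses of Lemma \ref{lem:count} with $e=d$. Then $\D(X)$ is empty, a non-empty ball or $\Sp^{d-1}$, and accordingly $\D(\Delta)$ is $\Sp^{r-1}$, a ball or $\Sp^n$.

No $d+1$ of these divisors meet, since $\dim X=d$. Lemma \ref{lem:ample} with $S=X$ treats the intersections not involving $E$. This proves the claim if $E=\emptyset$ or $d=1$, so assume that $E\neq\emptyset$ and $d\ge2$.

By Lemma \ref{lem:rel}(1), each component of $E$ maps onto a divisor of $Z$. These divisors are ample, so any two of them meet. On the other hand, put $\Gamma=\Delta_X-\sum_jV_j|_X$. The $V_j|_X$ are reduced, $\Q$-Cartier and pulled back from $Z$. Hence $(X,\Gamma)$ is dlt, $\Gamma^{=1}=E$, and $K_X+\Gamma$ is numerically trivial over $Z$. By \ref{C3}, distinct components of $E$ have disjoint images. So $E$ is a single stratum, with $\dim\pi(E)=d-1$. Lemma \ref{lem:ample} with $S=E$ now treats the intersections involving $E$.
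\end{proof}

\section{The dual complex on a Mori fibre space over a surface}

\begin{thm}\label{thm:surface}
If $\dim Z=2$, then either $\D(\Delta)$ is a ball, $\Sp^1$, $\Sp^{n-2}$, $\Sp^{n-1}$, $\Sp^n$ or $\PP^2(\R)*\Sp^{n-3}$, or else $h=0$ and $\D(\Delta)=\Sp^0$.
\end{thm}

We need a well-known consequence of \ref{C2}; compare \cite[\S33]{KX}.

\begin{lem}\label{lem:low}
Let $\D$ be the dual complex of a dlt logCY pair. If $\dim\D\le1$, then $\D$ is $\emptyset$, $\B^0$, $\Sp^0$, $\B^1$ or $\Sp^1$. If $\dim\D=2$, then $\D$ is a compact connected surface, possibly with boundary.
\end{lem}

\begin{proof}
By \ref{C2}, $\D$ is connected or consists of two points. This settles dimension zero. The links of the vertices are again dual complexes of dlt logCY pairs. So in dimension one, $\D$ is a connected graph with valences at most two, that is, a segment or a circle.

In dimension two, a vertex that lies on a triangle has a one-dimensional link, which is a segment or a circle. Hence every edge at this vertex lies on a triangle, and so does every adjacent vertex. By connectedness, all the vertex links are segments or circles.
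\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
Here $r=n-1$, and $\dim\Dv\le1$ by \eqref{eq:vert}. We again use Corollary \ref{cor:cases}.

\smallskip
\emph{Cases} (A) \emph{and} (C). In (A) we have $\D(\Delta)=\Dh*\D(W)$ with $\D(W)=\Dv$. In (C) we have $\D(\Delta)\simeq\Sp^{n-2}*\D(X)$ with $\dim X=2$. In both, the second factor is $\emptyset$, $\B^0$, $\Sp^0$, $\B^1$ or $\Sp^1$ by Lemma \ref{lem:low}. If the first factor is a non-empty simplex, the join is a ball. If it is $\Sp^{n-2}$, the join is a ball, $\Sp^{n-2}$, $\Sp^{n-1}$ or $\Sp^n$. If it is empty, then $h=0$ and the join is a ball, $\Sp^0$ or $\Sp^1$.

\smallskip
\emph{Case} (B). By Theorem \ref{thm:join}, $\D(\Delta)\simeq\Sp^{n-3}*\D(X)$, where $X$ is a fibred threefold and $W=X\cap H_1$. Since $p$ is not injective, $\D(W)$ is non-empty, so $\D(X)$ has dimension one or two. In dimension one it is a segment or a circle, and $\D(\Delta)$ is a ball or $\Sp^{n-1}$.

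In dimension two, $\D(X)$ is a compact connected surface. It suffices to show that its Euler characteristic is positive. Indeed, it is then $\B^2$, $\Sp^2$ or $\PP^2(\R)$, and $\D(\Delta)$ is $\B^n$, $\Sp^n$ or $\PP^2(\R)*\Sp^{n-3}$.

By \eqref{eq:fibred}, the cells of $\D(X)$ not containing the vertex $W$ form a copy of $\Dv$. The other cells are this vertex and one $(k+1)$-cell for each $k$-cell of $\D(W)$. Hence
\begin{equation}\label{eq:chi}
\chi(\D(X))=1+\chi(\Dv)-\chi(\D(W)).
\end{equation}
As $\Dv$ has no $2$-cells, $\D(W)$ has dimension one and is a segment or a circle. Its image $\Dv$ under $p$ is a connected graph with at least one edge.

Let $C$ be a vertex of $\D(W)$, that is, a component of some $W\cap V_j$. Apply Lemma \ref{lem:rel}(2) to the trace of $H_1$ on the irreducible surface $X\cap V_j$, over the curve $\pi(V_j)$. It gives $\pi(C)=\pi(V_j)$. So $C$ meets every component of every $V_j\cap V_k$, these being unions of fibres. In other words, the edges at $C$ map onto the edges at $p(C)$, and
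\[\operatorname{valence}(p(C))\le\operatorname{valence}(C)\le2.\]
Thus $\Dv$ is a segment or a circle, and if it is a circle then so is $\D(W)$. In either case $\chi(\Dv)\ge\chi(\D(W))$, and \eqref{eq:chi} gives $\chi(\D(X))\ge1$.
\end{proof}

\begin{rmk}
Combined with the deeper results of \cite{KX}, \S\ref{sec:general} also answers \cite[Question 4]{KX} for $(Y,\Delta)$ when $\dim Z=3$. In cases (B) and (C) we have $\dim X\le4$, so $\D(X)$ is a finite orthogonal quotient of a sphere by \cite[Proposition 5]{KX}. In case (A), $\Dv=\D(W)$ has dimension at most two, so Lemma \ref{lem:low} applies. If it is a surface, its first rational cohomology vanishes by \cite[Theorem 2(2)]{KX}, so it is $\B^2$, $\Sp^2$ or $\PP^2(\R)$. Finally, the finite orthogonal quotients of spheres include the balls and are closed under joins.
\end{rmk}

It remains to realize the types in Theorem \ref{main}. Apart from $\Sp^0$, the examples are essentially those of \cite{Mau}.

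\begin{exam}\label{ex:products}
For $0\le a\le k+1$, let $\Theta_a$ be the boundary on $\PP^k$ formed by $a$ general hyperplanes with coefficient $1$ and $2(k+1-a)$ general hyperplanes with coefficient $\frac12$. The pair $(\PP^k,\Theta_a)$ is snc and logCY. Its dual complex is $\sigma^{a-1}$ if $a\le k$, and $\Sp^{k-1}$ if $a=k+1$. A product of such pairs is snc and logCY, and its dual complex is the join of those of the factors.

Thus $\PP^{n+1}$ realizes all the types in Theorem \ref{main}(1), and $\PP^d\times\PP^r\to\PP^d$ realizes all those in (2). For $d=2$ this gives the balls, $\Sp^1$, $\Sp^{n-2}$ and $\Sp^n$ in (3). On
\[\PP^1\times\PP^1\times\PP^{n-1}\to\PP^1\times\PP^1,\]
the boundaries $(\Theta_2,\Theta_0,\Theta_n)$ give $\Sp^{n-1}$, and $(\Theta_2,\Theta_0,\Theta_0)$ give $\Sp^0$.
\end{exam}

\begin{exam}[{\cite[Example 7.4]{Mau}, after \cite[Example 60]{KX}}]\label{ex:RP2}
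For $n\ge2$, consider on $Y'=\PP^1\times\PP^1\times\PP^{n-1}$ the snc anticanonical divisor
\[\Delta'=\{x_0x_1\,y_0y_1\,(z_0z_1+z_2^2+\dots+z_{n-1}^2)\,z_2\cdots z_{n-1}=0\}.\]
Let $\tau$ be the involution $x_0\leftrightarrow x_1$, $y_0\leftrightarrow y_1$, $z_0\leftrightarrow z_1$. Put $Y=Y'/\tau$, and let $\Delta$ be the reduced image of $\Delta'$. Then $Y$ is $\Q$-factorial, and $Y\to(\PP^1\times\PP^1)/\tau$ is a Mori fibre space.

The fixed locus of $\tau$ lies over the four points $([1:\pm1],[1:\pm1])$. It has codimension at least two and contains no stratum. So $K_{Y'}+\Delta'$ is the pull-back of $K_Y+\Delta$, the pair $(Y,\Delta)$ is log canonical and logCY, and its lc centres are images of strata; see the proof of \cite[Proposition 5.20]{KM}. Each prime divisor of $\Delta'$ is either preserved by $\tau$ or disjoint from its image. Hence $(Y,\Delta)$ is snc away from the image of the fixed locus, and is therefore dlt.

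There are $h=n-1$ horizontal divisors: the image $H_1$ of the quadric, and the images $H_i$ of $\{z_i=0\}$ for $2\le i\le n-1$. So $X=H_2\cap\dots\cap H_h$ is the image of $(\PP^1)^3$, and its strata correspond to the $\tau$-orbits of toric strata. Thus $\D(X)$ is the boundary of the octahedron modulo the antipodal map. By Theorem \ref{thm:join},
\[\D(\Delta)\simeq\PP^2(\R)*\Sp^{n-3}.\]
\end{exam}

\end{document}
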